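\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Three Parameters per Crossing: The Distribution of Spin Hamiltonians in Mn$_{12}$-Acetate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Relaxation of Mn$_{12}$-acetate in a swept field has been used to estimate the distribution of one parameter, the magnitude of the second-order transverse anisotropy. We let transverse terms of several orders, and optionally the uniaxial constant, vary with arbitrary correlations. The joint distribution of these $p$ real parameters is determined by Landau-Zener experiments with $M$ level crossings, each with its own sweep rate and transverse field, if and only if $3M\ge p$. This holds for all bounded distributions with leading-order splittings, and for sufficiently weak disorder and transverse terms with exact splittings. Two crossings thus fix the joint distribution of the local field and the second- and fourth-order anisotropies, including their directions, and one does not. The general fourth-order Hamiltonian requires exactly six.
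\end{abstract}

\maketitle

A crystal of Mn$_{12}$-acetate is a tetragonal array of molecules of spin $S=10$, each held along the $c$ axis by an anisotropy barrier of about 65 K \cite{sessoli}. Its magnetization reverses in steps, which occur when the longitudinal field aligns levels in the two wells \cite{steps}. At the lowest temperatures the $N$th step is due to tunneling from $m=-S$ to $m=S-N$. We write $n=2S-N$ for the change in $m$.

The terms that drive the tunneling differ from molecule to molecule. We take
\begin{equation}
{\cal H}=-DS_z^2-AS_z^4-h_zS_z+\Big[hS_++\sum_q b_qS_+^q+{\rm h.c.}\Big],
\label{H}
\end{equation}
with $D>0$ and $A\ge0$. The complex number $h$ is the applied transverse field. The coupling $b_1$ is a local transverse field, which at a given resonance includes the effect of a small tilt of the easy axis. The second- and fourth-order transverse anisotropies have strengths $E=2|b_2|$ and $C=|b_4|$. The phases of the $b_q$ give the directions of the corresponding axes.

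Mertes {\it et al.} \cite{mertes} found that relaxation curves for different steps and sweep rates approximately collapse under a scaling proposed by Garanin and Chudnovsky \cite{GC}, and inferred a broad distribution of $E$. That analysis has one random variable, omits $A$ and $C$, and replaces the Landau-Zener exponential by a step function. Later work showed that solvent disorder produces both $E$ and tilts, that the axes of $E$ and $C$ are misaligned, and that the two terms contribute comparably to the splitting \cite{cornia,hill,review}. Repeated crossings have been fitted with assumed distributions \cite{multi}. Del Barco {\it et al.} \cite{hole} introduced experiments in which molecules are selected in one transverse field and probed in another. To our knowledge it has not been established whether any such experiment determines the joint distribution of the couplings.

In this paper we show that these experiments do determine it, and we find the smallest number of crossings needed. No functional form, width, or independence is assumed for the distribution. Related uniqueness questions have been studied for ensembles of Bloch equations \cite{chen} and for disorder-averaged structure factors \cite{paul}.

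Consider a crystal prepared in the metastable well and taken through $M$ crossings. Crossing $j$ is made in a transverse field $h_j$ at a rate $v_j=\hbar n|dh_z/dt|$. As in Refs.~\cite{mertes,multi}, we assume that the molecules are independent, that each crossing obeys the Landau-Zener formula, and that a molecule which has tunneled decays in the stable well and does not return. The fraction remaining is
\begin{equation}
R=\int\exp\Big[-\sum_{j=1}^M\tau_j\Delta^2(h_j;\theta)\Big]d\mu(\theta),
\qquad \tau_j=\frac{\pi}{2v_j}.
\label{R}
\end{equation}
Here $\Delta$ is the splitting of the resonance being crossed, and $\mu$ is the unknown distribution of the parameters $\theta$. The data are the values of $R$ in an open window of the $3M$ real controls $(\tau_j,h_j)$, however small. Passing lower resonances in a fixed way only multiplies $\mu$ by a known positive function.

Let $\theta$ consist of the $b_q$ with $q$ in a set $I$ of $k\ge1$ orders, together with $D$ if it is random. Put $\chi=1$ if $D$ is random and $\chi=0$ otherwise, so that there are $p=2k+\chi$ real parameters. All other coefficients are uniform and known. We use a resonance with $N\ge1$, $n\ge2$, and $n\ge q$ for every order present. Our results are as follows.

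(i) {\it If $3M\ge p$ and the splittings are given by leading-order perturbation theory, then $M$ crossings of this one resonance determine $\mu$ among all distributions of compact support.}

(ii) {\it The same holds for the exact splittings, provided the support of $\mu$, the uniform couplings and the transverse fields lie in a sufficiently small fixed neighborhood of an axial Hamiltonian.}

(iii) {\it If $3M<p$, then in both cases every density that is bounded away from zero on some ball gives the same data as other densities, even when all resonances are used.}

(iv) {\it For $S=10$, let the local transverse field and all fourteen crystal-field coefficients of second and fourth order be random. Under the conditions of (ii), six crossings determine their joint distribution and five do not.}

We begin with the splitting. At the $N$th resonance, a level $-S<m<S-N$ lies above the resonant pair by
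\begin{align}
\epsilon_m&=(m+S)(S-N-m)\,[D+AG_N(m)],\nonumber\\
G_N(m)&=m^2-Nm+S^2-SN+N^2>0 .
\label{eps}
\end{align}
The leading tunneling amplitude is a sum over chains of raising steps from $-S$ to $S-N$, with a denominator $-\epsilon_m$ for each intermediate level visited \cite{pert,GC}. Every chain has the same product of spin matrix elements, $[n!(2S)!/N!]^{1/2}$. Putting the chains over a common denominator gives
\begin{align}
\Delta&=K|P(h)|,\qquad K=\frac{2\,[n!(2S)!/N!]^{1/2}}{\prod_m\epsilon_m},\nonumber\\
P(h)&=\sum_{\rm chains}\ \prod_{\rm steps}(b_q+h\delta_{q1})\prod_{m\ {\rm skipped}}(-\epsilon_m).
\label{Delta}
\end{align}
For $A=0$ this contains the pure-anisotropy and pure-field formulas used in Ref.~\cite{mertes}. The factor $K$ is strictly decreasing in $D$, and $P$ is a monic polynomial of degree $n$ in $h$. Define
\begin{align}
Q(z)&=z^nP(1/z)=1+\sum_q\gamma_qb_qz^q+O(b^2),\nonumber\\
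\gamma_q&=\sum_{m=-S}^{S-N-q}\ \prod_{i=1}^{q-1}(-\epsilon_{m+i}).
\label{Q}
\end{align}
The terms of $\gamma_q$ have a common sign, so $\gamma_q\ne0$. If $b_q$ and $\bar b_q$ are assigned the weight $q$, the coefficient of $z^w$ in $Q$ has weight $w$.

To linear order in the couplings, a real combination $\sum_ju_j\ln\Delta(1/z_j)$ therefore probes $\ln K$ and $\gamma_qb_q$ with the coefficients
\begin{equation}
\xi_0=\sum_ju_j,\qquad \xi_q=\sum_ju_jz_j^q .
\label{xi}
\end{equation}
We keep $\xi_q$ for $q\in I$, and $\xi_0$ only if $\chi=1$. The central fact is that for $M=\lceil p/3\rceil$ the map $(u,z)\mapsto\xi$ has full rank $p$ at suitable nonzero $z_j$, whenever all $u_j\ne0$. A covector annihilating its differential is a pair $c$, $a(z)=\sum_{q\in I}a_qz^q$, with $c$ real ($c=0$ if $\chi=0$), such that
\begin{equation}
c+{\rm Re}\,a(z_j)=0,\qquad a'(z_j)=0,\qquad j=1,\dots,M .
\label{rank}
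\end{equation}
This reformulation is Terracini's \cite{terracini}. We must show that for suitable $z_j$ the only solution is zero.

Treat complex conjugates as independent variables, marked by tildes. After rescaling $c$, the system becomes
\[
c+a(z_j)+\tilde a(\tilde z_j)=0,\qquad a'(z_j)=\tilde a'(\tilde z_j)=0 .
\]
Its minors are polynomials in $(z,\tilde z)$, and a nonzero polynomial is nonzero at generic points with $\tilde z=\bar z$. It is therefore enough to find one choice of $(z,\tilde z)$ with only the zero solution.

Let $d=k-M\ge0$. The condition $3M\ge p$ reads $2d+\chi\le M$, so there are disjoint sets $J,\tilde J\subset\{1,\dots,M\}$ of $d$ elements each, with at least $\chi$ indices left over. Set $z_j=j$ for $j\in J$ and $z_j=\delta j$ otherwise. Define $\tilde z_j$ in the same way from $\tilde J$. Suppose that solutions of unit norm exist for a sequence $\delta\to0^+$, and pass to a limit, which also has unit norm.

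We use Descartes' rule: a nonzero polynomial with $r$ terms has at most $r-1$ positive zeros, counted with multiplicity. For complex coefficients it is applied to the real and imaginary parts. The $M-d$ derivative conditions with $j\notin J$ read $\sum_q q\,a_q\delta^qj^q=0$. By the rule, the matrix $(j^q)$ formed from the lowest $M-d$ exponents is invertible. The corresponding $a_q\delta^q$ are thus bounded by a constant times the next power of $\delta$ that occurs, and vanish if there is none. These $a_q$ tend to zero, so the limiting $a$ has at most $k-(M-d)=2d$ terms.

If $\chi=1$, a leftover index gives $c=0$ in the limit. For $j\in J$ we have $\tilde z_j\to0$, so $a(j)=a'(j)=0$. These are $2d$ positive zeros, which forces $a=0$. In the same way $\tilde a=0$. This contradiction establishes the rank statement.

We can now prove (i). Let $\sigma$ be the difference of two distributions with the same data. Since $\Delta^2$ is a polynomial in the components of $h$, Eq.~(\ref{R}) is an entire function of the controls and is fixed by its values in the window. Its Taylor coefficients in the $\tau_j$ are the joint moments of the $\Delta^2(h_j)$. By the Weierstrass theorem,
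\begin{equation}
\int F\big(\Delta(h_1),\dots,\Delta(h_M)\big)\,d\sigma=0
\label{F}
\end{equation}
for all continuous $F$ and all $h_j$. Surplus crossings can be ignored, so we take $M=\lceil p/3\rceil$.

Put $h_j=1/(tz_j)$ with $t>0$ small, and let $\ell_j=\ln|Q(tz_j)|$. Then $Ke^{\ell_j}=|tz_j|^n\Delta(h_j)$, so
\begin{equation}
F=(Ke^{\ell_1})^s\Big(\sum_ju_j\ell_j\Big)^l,\qquad s,l=0,1,2,\dots,
\label{test}
\end{equation}
is admissible in Eq.~(\ref{F}). If $D$ is random we must require $\sum_ju_j=0$, so that the unknown $\ln K$ cancels from the sum. For $M\ge2$ this is compatible with all $u_j\ne0$. Hence, apart from the case $\chi=M=1$, the rank statement shows that the admissible $(\xi_q)_{q\in I}$ fill an open subset of $\mathbb C^k$.

We claim that $\int g(D)Y\,d\sigma=0$ for every continuous $g$ and every monomial $Y$ in the random $b_q,\bar b_q$. Let $Y$ have weight $w$ and degree $l\le w$. We use induction upward in $w$ and, at fixed $w$, downward in $l$.

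The coefficient of $t^w$ in Eq.~(\ref{test}) is a sum of monomials of total weight $w$ and degree at least $l$, with coefficients continuous in $D$. Monomials containing a uniform coupling have smaller weight in the random couplings, and integrate to zero by induction. So do the remaining monomials of degree greater than $l$. What is left is
\begin{equation}
\int K^s\,[t^w]\Big(\sum_{q\in I}t^q\gamma_q\,{\rm Re}\,\xi_qb_q\Big)^l d\sigma=0,
\label{main}
\end{equation}
where $[t^w]$ extracts the coefficient. This includes the initial case $w=l=0$.

The left side is a polynomial in $\xi,\bar\xi$ that vanishes on an open set, so each coefficient vanishes. Thus $\int K^s\gamma Y\,d\sigma=0$ for all $s$, where $\gamma(D)\ne0$ is a product of the $\gamma_q$. Since $K$ is strictly monotonic, polynomials in $K$ approximate $g/\gamma$ uniformly. This proves the claim, and the Weierstrass theorem gives $\sigma=0$.

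In the remaining case $\chi=M=1$ there is one random coupling $b_q$. Let $\kappa=\ln K$ and take $F=f(\kappa+\ell_1)$ with $f$ smooth. Extract the coefficient of $(tz_1)^{qi}(t\bar z_1)^{qj}$, and discard the lower weights by induction on $i+j$. This gives
\[
\int b_q^i\bar b_q^j\Big[\frac{(\gamma_q/2)^{i+j}}{i!\,j!}f^{(i+j)}(\kappa)+\cdots\Big]d\sigma=0,
\]
where the dots are lower derivatives of $f$ with smooth coefficients. The projection of $b_q^i\bar b_q^j\sigma$ on the $\kappa$ axis therefore solves a homogeneous linear ordinary differential equation whose leading coefficient never vanishes. A compactly supported solution of such an equation is zero. This completes the proof of (i).

The large fields in this argument need not be applied. For uniform $D$, the coefficient of $t^w$ in $\langle e^{\sum u_j\ell_j}\rangle$ is a polynomial in $u$. It is fixed by finitely many even values of the $u_j$, for which $\langle\prod_j\Delta^{u_j}(h_j)\rangle$ is a polynomial of known degree in the fields. Each moment of $\mu$ is therefore a finite linear combination of coefficients of the fast-sweep expansion of $R$, taken at finitely many small fields.

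We turn to the exact splittings. For small $h$ and $b_q$ the resonant pair is separated from the other levels. An analytic unitary transformation \cite{kato} reduces ${\cal H}$ to a $2\times2$ block whose entries are convergent series in $h$, the $b_q$ and their conjugates. The transformation is covariant under rotations about $z$, so every term of the off-diagonal entry $T$ produces a net change $n$ in $S_z$.

Set $h=\lambda h'$ and $b_q=\lambda^qb'_q$. Then $T=\lambda^n[T_n+O(\lambda^2)]$, where $T_n$ contains only raising steps and equals the chain sum at the unperturbed resonance field $h_N$. The diagonal entries differ by $B=n(h_z-h_N)+O(\lambda^2)$. The squared gap $B^2+4|T|^2$ has a nondegenerate minimum at $h_z=h_N+O(\lambda^2)$, where $B=O(\lambda^{2n})$. By the implicit function theorem its minimum value is analytic in the couplings, and
\begin{equation}
\Delta^2=\lambda^{2n}\big[K^2|P(h';b')|^2+O(\lambda^2)\big],
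\label{exact}
\end{equation}
with the bracket analytic in all its variables. The function $\Delta^2$ is also algebraic, because it is defined by polynomial equations and inequalities. The correction to the slope of the levels is an analytic, algebraic factor $1+O(\lambda^2)$, which we absorb in $\Delta^2$. Analyticity again yields Eq.~(\ref{F}), now for all small $h_j$.

Let $\Phi=\sum_ju_j\ln\Delta(\lambda/z_j;\theta)$, and let $\Psi(u,z)$ be its gradient with respect to the rescaled parameters at the axial point. By Eqs.~(\ref{Q}) and (\ref{exact}), as $\lambda\to0$ the map $\Psi$ and its derivatives converge to those of Eq.~(\ref{xi}), up to an invertible linear transformation. Fix $\lambda$ so small that $\Psi$ has rank $p$ at some point, which we may choose with $\Psi\ne0$. Select $p-1$ directions in $(u,z)$ along which the derivatives of $\Psi$ complete $\Psi$ to a basis, and let $\eta$ be coordinates along them. By the inverse function theorem,
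\begin{equation}
\theta\mapsto(\Phi,\partial_\eta\Phi)
\label{bolker}
\end{equation}
is an injective immersion on a fixed ball about the axial point, for all small $\eta$ and all small uniform couplings.

We now use a support theorem of Mazzucchelli, Salo and Tzou \cite{MST}, which extends that of Boman and Quinto \cite{BQ}. Suppose $\Phi(\theta,\eta)$ is real analytic, $\nabla_\theta\Phi\ne0$, and the map (\ref{bolker}) is an injective immersion for each $\eta$. Suppose $\sigma$ has compact support and $\int\delta(s-\Phi)\,d\sigma=0$ for $(s,\eta)$ near $(\Phi(\theta_*,0),0)$. The theorem states that if $\sigma$ vanishes near $\theta_*$ on one side of the level surface of $\Phi(\cdot,0)$ through $\theta_*$, then it vanishes in a full neighborhood of $\theta_*$.

In our case the integrals vanish by Eq.~(\ref{F}). If $\sigma$ were nonzero and supported in the ball, we could take $\theta_*$ to maximize $\Phi(\cdot,0)$ on its support. The theorem would then exclude $\theta_*$ from the support. This proves (ii).

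Fewer crossings fail because the survival probability obeys a differential equation in $\theta$. Equations of this kind go back to John \cite{john}, and Le {\it et al.} \cite{le} identified them as a general obstruction to recovering mixtures. Here we obtain one by counting.

Consider any experiment with $\nu<p$ continuous controls $x$ and survival probability $e^{-W(x,\theta)}$. For either form of the splitting, $W$ is analytic and algebraic. Let $\Gamma(W,x,\theta)=0$ be a polynomial relation of least degree in $W$. Then $\Gamma_W\not\equiv0$ on the solution and $\partial_\theta W=-\Gamma_\theta/\Gamma_W$. Repeated differentiation gives, for $|\alpha|\le L$,
\[
\partial_\theta^\alpha e^{-W}=e^{-W}\,U_\alpha(W,x,\theta)/\Gamma_W^{2L},
\]
with polynomials $U_\alpha$ of degree $O(L)$. Multiply them all by a common power, of order $L$, of the leading coefficient of $\Gamma$, and reduce modulo $\Gamma$. The results have bounded degree in $W$ and degree $O(L)$ in $x$.

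Requiring a combination of them with coefficients $c_\alpha(\theta)$ to vanish identically in $W$ and $x$ imposes $O(L^\nu)$ linear equations. The same bound holds for any finite list of experiments, in which we include $W=0$. There are $\binom{L+p}{p}\ge L^p/p!$ unknowns. For large $L$ there is thus a nonzero solution in rational functions of $\theta$, and after clearing denominators in polynomials.

The operator ${\cal D}=\sum c_\alpha\partial_\theta^\alpha$ annihilates the constants and every $e^{-W}$, first on a dense set and then everywhere by continuity. Choose a smooth $\phi$, supported in the given ball, with ${\cal D}^\dagger\phi\ne0$. Adding a small multiple of ${\cal D}^\dagger\phi$ to the density preserves its positivity, its normalization, and all the data. Taking $\nu=3M$ proves (iii).

The experiment of Ref.~\cite{mertes} has one continuous control, the sweep rate. It therefore cannot determine an arbitrary joint distribution of even two quantities, such as $E$ and the magnitude of the local field.

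A simple example shows what a second crossing adds. Let $b_1$ and $b_2$ be the only couplings, with a distribution invariant under rotations about $z$. Single-crossing data depend only on $|h|$, so they are unchanged when all couplings are conjugated. They cannot distinguish a local field at $+30^\circ$ from the hard axis from one at $-30^\circ$. However,
\[
\ln Q=nb_1z+(\gamma_2b_2-nb_1^2/2)z^2+\cdots,
\]
so the coefficient of $t^4\bar z_1^2z_2^2$ in the two-crossing average $\langle\ell_1^2\ell_2\rangle$ has imaginary part $n^2\gamma_2\,{\rm Im}\langle\bar b_1^2b_2\rangle/8$. This has opposite signs in the two crystals.

Finally we prove (iv). The parameters are now $D$, $A$ and seven complex couplings. The latter multiply operators with matrix elements $f(y)\langle m+q|S_+^q|m\rangle$, where $y=m+q/2$. We have $f=1,y,y^3$ for $q=1$; $f=1,y^2$ for $q=2$; $f=y$ for $q=3$; and $f=1$ for $q=4$. Since $p=16$, the counting argument excludes five crossings.

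Equations (\ref{Delta}) and (\ref{exact}) hold with the factors $f$ included, and $\gamma_q$ becomes $\gamma_q[f]$, with $f(m+q/2)$ inserted in the sum of Eq.~(\ref{Q}). By the proof of (ii), it suffices to show that the limiting map $\Psi$ has rank 16. Cross $N=6$ once, $N=7$ three times and $N=8$ twice. A variation of $\theta$ changes $\ln\Delta$ at resonance $N$ by $c_N+{\rm Re}\,a_N(z)$. We must show that it is zero if Eq.~(\ref{rank}) holds at all six crossings. Write $r=A/D\ge0$.

At $N=7$, the rank statement with $k=4$, $\chi=1$, $M=3$ gives $c_7=0$ and $a_7=0$. The variation of $b_4$ therefore vanishes. The ratio $\gamma_3[y]/\gamma_3[1]$ is an average of $y$ with positive weights, and equals $-7/2$ at $r=0$ by symmetry. For $r>0$ the weights acquire a factor decreasing in $m$, so the average stays negative. Thus the variation of the $q=3$ coupling also vanishes.

At $N=8$ only the orders 1 and 2 remain, so two crossings give $c_8=0$ and $a_8=0$. Summing Eq.~(\ref{eps}), we find that $\gamma_2[y^2]/\gamma_2[1]$ equals
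\[
\frac{287+47963\,r}{14(1+124\,r)}\quad(N=7),\qquad
\frac{23+4147\,r}{1+139\,r}\quad(N=8).
\]
Cross-multiplication shows that the second is larger for all $r\ge0$. Hence both $q=2$ variations vanish.

Next let $\rho_N=\partial_A\ln K/\partial_D\ln K$. For $r>0$, $1+r\rho_N$ is the harmonic mean of $1+rG_N(m)$ over the intermediate levels. For $r=0$, $\rho_N$ is the mean of $G_N(m)$. On $-9\le m\le1$ we have $G_8-G_7=5-m>0$, and the additional value $G_7(2)$ is the smallest of all. Therefore $\rho_8>\rho_7$, and $c_7=c_8=0$ forces the variations of $D$ and $A$ to vanish.

Only the order 1 is left, so the crossing at $N=6$ gives $a_6=0$. For $f=1,y,y^3$ the values of $\gamma_1[f]/n$ are $1$, $-N/2$ and $-N(N^2+n^2-1)/8$. At $N=6,7,8$ the product $N(N^2+n^2-1)$ equals 1386, 1519 and 1656. These are not in arithmetic progression, so the three rows are independent and the last variations vanish. This proves (iv).

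These results concern uniqueness for noise-free data in the independent-molecule model. We have not bounded the amplification of noise, which may be severe for high moments, and dipolar shuffling \cite{shuffle} lies outside Eq.~(\ref{R}). We have not estimated the size of the neighborhood in (ii) and (iv). Statement (i) needs no such restriction, and uses the same order of perturbation theory as the scaling analysis.

In summary, a level crossing has three controls, and each can be made to resolve one more dimension of the disorder. The joint distribution of $p$ parameters in Eq.~(\ref{H}) is determined exactly when $3M\ge p$. One crossing gives the joint distribution of $D$, $E$ and the direction of the hard axis. Two give that of the local field, $E$ and $C$, with all three directions and all correlations. Six give that of the complete fourth-order Hamiltonian of weakly disordered Mn$_{12}$.

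\end{document}
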